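\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\d{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\mpl}{M_{\rm Pl}}
\newcommand{\tc}{\tau_{\rm cone}}

\begin{document}

\title{Causality in Arbitrary Spacetimes: \\ Time Advances \& the True Lightcone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Curvature couplings allow low-energy photons and gravitons to outrun the null geodesics they follow. It has been argued, one family of backgrounds at a time, that the resulting time advance is never resolvable within the effective field theory (EFT). We show that this is false in general: in QED, a suitable vacuum gravitational wave advances a pulse by arbitrarily many wavelengths without spreading it. We then derive the statement that replaces it. In the eikonal regime, on any spacetime obeying the null energy condition, the advance {\it relative to the true lightcone} is unresolvable. This holds at every finite order in the EFT expansion, with a constant independent of the geometry and of the length of the ray. At leading order we find the optimal constant, which in vacuum is attained on the photon sphere of a black hole. For vacuum pp-waves the bound extends beyond the Penrose limit, to arbitrary stacks of smoothed shockwaves.
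\end{abstract}

\section{Introduction}

The requirement that signals respect the lightcone is one of the few properties of a high energy theory that can be tested at low energies. In flat space a small excess speed can be accumulated over a long journey, and forbidding this fixes the signs of Wilson coefficients \cite{Adams}. In curved space the same reasoning would exclude QED, since electron loops make low-energy photons superluminal \cite{DH}. One response is to constrain only the total delay seen from infinity \cite{GW,CEMZ}. This leaves open why a low-energy photon cannot escape the lightcone of the background.

De Rham and Tolley \cite{dRT}, following related work in \cite{HS15,GH}, proposed that consistent EFTs protect themselves. For a wave of frequency $\omega$ within the regime of validity of the EFT, the correction to the time delay should obey
\be\label{IR}
\omega\,\Delta T^{\rm EFT}\gtrsim -1\,,
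\ee
so that any advance is less than a wavelength. They established this by leading order estimates on FLRW and Schwarzschild spacetimes. Under the name of infrared causality, \eqref{IR} has since been verified for higher dimensional black holes \cite{Chen1} and used to constrain Wilson coefficients \cite{dRTZ,JKL}. A related local argument appears in \cite{Reall}. The most demanding test is that of Chen, de Rham, Margalit and Tolley \cite{Chen2}. They stacked shockwaves from point sources and from balanced pairs of sources, and found that scattering and diffusion prevent the advance from building up. These time delay computations rely on special geometries, a limitation stressed in \cite{DDG}. Bucciotti et al.\ \cite{Bucciotti} have recently emphasized that causality is governed by the fastest, or {\it prompt}, curves, and have determined them for distant endpoints around an isolated black hole.

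What is missing is a bound that holds on a general spacetime, between arbitrary endpoints, however long the journey. We shall see that \eqref{IR} cannot be that bound. It compares the signal with a minimally coupled one {\bf on the same ray}, and a ray that has been refocused no longer lies on the lightcone. Let $\tc\le 0$ be the earliest time at which any causal curve of the background reaches the receiver, measured from the arrival of the ray. Let $M$ be the cutoff and $\epsilon\propto\omega/M^2$ the EFT expansion parameter. Our main result is that, in the eikonal regime and given the null energy condition (NEC),
\be\label{main}
\omega\left(\Delta T^{\rm EFT}-\tc\right)\ \ge\ -C\,\epsilon\,.
\ee
This holds in any dimension $D\ge4$, for any spin, at any finite order in the curvature expansion, and with polarization mixing resummed. The constant $C$ depends on the theory and on the order, but {\bf not on the spacetime or the length of the ray}. Three further results complete the picture.
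\begin{itemize}
\item At leading order we find the best possible constant. For QED the signal precedes the lightcone by a phase of at most $(11\alpha/180)\,\kappa_0/m_e^2$, where $\kappa_0^2$ is the largest tidal eigenvalue on the ray. No energy condition is needed in this case.
\item For vacuum pp-waves we obtain \eqref{main} at finite $M$, keeping transverse derivatives, for any number and arrangement of sources.
\item The term $\tc$ cannot be dropped. We construct a vacuum wave on which $\omega\Delta T^{\rm EFT}$ is unbounded below in QED, at arbitrarily small $\epsilon$.
\end{itemize}

Our tools have a long history. The reduction of the refractive index to the Penrose limit, and the relevance of conjugate points to its analytic structure, are due to Hollowood and Shore \cite{HS07,HSS}. Inserting test functions into the index form is the classical route to focusing theorems \cite{HE,FK}. The closest use of it that we know is by Lee, Nilsson and Thakur \cite{LNT}, who obtain a condition on the Ricci curvature along first-arrival rays and study its response to scalar--tensor interactions. What is new here is that the index form of the background controls the EFT time advance itself, including its Weyl and nonlinear parts.

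Section~\ref{sec:setup} sets up propagation along a ray and measures how far the ray lags behind the lightcone. The sharp leading order bound is derived in section~\ref{sec:leading} and the bound at all orders in section~\ref{sec:secular}. Section~\ref{sec:pp} treats stacked shockwaves, section~\ref{sec:counter} gives the counterexample to \eqref{IR}, and section~\ref{sec:discussion} discusses consequences and limitations. Appendix~\ref{app:eikonal} reviews the eikonal limit and Appendix~\ref{app:wave} contains the plane wave calculations.

\section{Causality and Focusing}\label{sec:setup}

\subsection{Refractive Index along a Ray}

Consider a null geodesic from an emission event at $\lambda=0$ to a receiver at $\lambda=L$. We normalize the affine parameter so that $k^\mu=\d x^\mu/\d\lambda$ is the wave vector, and $\omega$ denotes the frequency at the receiver. Primes denote $\d/\d\lambda$, and integrals without limits run over $0\le\lambda\le L$. In a parallel frame $e_i$ for the $d=D-2$ transverse directions, the tidal matrix is
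\be
A_{ij}=R_{\mu\alpha\nu\beta}\,e_i^\mu k^\alpha e_j^\nu k^\beta\,,\qquad \tr A=R_{\mu\nu}k^\mu k^\nu\,.
\ee
Neighbouring rays obey $\xi''+A\xi=0$, and by the NEC we mean $\tr A\ge0$. We write $y_a=\tr(E_aA)$, $a=1,\dots,r$, for the components of $A$ in an orthonormal basis $E_a$ of symmetric matrices.

The EFT multiplies the polarization state of the minimally coupled wave by a unitary matrix $U$, which solves
\be\label{transport}
U'=i\,\Pi\,U\,,\qquad U(0)=1\,.
\ee
Here $\Pi$ is the shift in the refractive index times the square of the local frequency.\footnote{The amplitude is normalized by the conserved norm of the local effective action, which makes $\Pi$ Hermitian. This absorbs terms such as $iA'$ in \cite{HSS,HS11}, which describe a reversible dressing of the field.} We consider couplings to curvature only. The {\it eikonal regime} is the limit $M\to\infty$ with $\omega/M^2$ and the geometry fixed. In this limit only the Penrose limit of the ray matters \cite{HS07,HSS}, and the EFT truncated at any order $N$ gives a finite sum (see Appendix~\ref{app:eikonal})
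\be\label{Pi}
\Pi=\sum_{w=2}^N\Pi_w\,,\qquad
\Pi_w=M^{2-2w}\sum G\;y_{a_1}^{(q_1)}\cdots y_{a_j}^{(q_j)}\,,\qquad w=\sum_{i=1}^j(2+q_i)\,.
\ee
The superscripts count $\lambda$-derivatives. Each monomial has its own constant Hermitian matrix $G$ of dimensionless Wilson coefficients. Equations \eqref{transport} and \eqref{Pi} are our starting point, and we solve them without further approximation.

The EFT time delay is the Wigner--Smith operator at fixed ray, the analogue of the fixed impact parameter delay of \cite{dRT}. Since $\Pi_w\,\d\lambda\propto\omega^{w-1}$, differentiating \eqref{transport} gives
\be\label{Q}
Q\equiv\omega\,\Delta T^{\rm EFT}=-i\,U^\dagger\,\omega\partial_\omega U\Big|_{\lambda=L}=\sum_w(w-1)\int U^\dagger\,\Pi_w\,U\,\d\lambda\,.
\ee
Inequalities for $Q$ refer to its expectation value in any normalized polarization state $\psi$.

\subsection{Validity of the EFT along a Ray}

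The EFT is under control when $A\ll M^4$ and $k\cdot\nabla\ll M^2$ \cite{dRT}. To make this quantitative, let $\kappa>0$ be any number such that, for $0\le q\le N$,
\be\label{valid}
|y^{(q)}|\le\kappa^{2+q}\,,\qquad
\int|y^{(q)}|^2\,\d\lambda\le\kappa^{2q}\Big(\kappa^3+\int|y|^2\,\d\lambda\Big)\,.
\ee
The second condition expresses $k\cdot\nabla\lesssim\kappa$ in an averaged sense, as in Eq.~(2.32) of \cite{Chen2}. The expansion parameter is
\be
\epsilon=\kappa/M^2\,.
\ee
Validity means $\epsilon\ll1$, although our derivations only need $\epsilon\le1$. We also let $0<\kappa_0\le\kappa$ be any number such that the eigenvalues of $A$ never exceed $\kappa_0^2$. None of these conditions limits $L$. The obvious estimate $\|Q\|\lesssim\epsilon\,\kappa L$ therefore says nothing about long rays.

\subsection{Lag behind the Lightcone}

Define the {\bf lag} of the ray by
\be\label{lag}
\Sl=\sup\Big\{\frac12\int\big(\xi\cdot A\xi-|\xi'|^2\big)\d\lambda\ :\ \xi(0)=\xi(L)=0\,,\ |\xi|\le1\Big\}\,,
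\ee
over continuous, piecewise $C^1$ transverse displacements $\xi$. The lag is finite, non-negative and proportional to $\omega$. It cannot increase when the ray is shortened, since $\xi$ may be extended by zero. By definition, every $\xi$ that vanishes at the endpoints obeys
\be\label{index}
\int\xi\cdot A\xi\,\d\lambda\ \le\ \int|\xi'|^2\,\d\lambda+2\,\Sl\,\max|\xi|^2\,.
\ee

The integral in \eqref{lag} is, up to sign, the second variation of the arrival time in Fermat's principle \cite{Perlick}. As reviewed in Appendix~\ref{app:eikonal}, it follows that in the eikonal regime
\be\label{cone}
\omega\,\tc\le-b^2\,\Sl\qquad\text{for every fixed value of } Mb\,.
\ee
The null curves that establish \eqref{cone} stay within a distance $b$ of the ray, so no global assumption on the spacetime is involved. We call the ray prompt if $\tc=0$. Prompt rays have $\Sl=0$.

We will use one cutoff function throughout. If $L\ge\pi/\kappa$, let $f$ equal $\sin\kappa\lambda$ on $[0,\pi/2\kappa]$, equal $\sin\kappa(L-\lambda)$ on $[L-\pi/2\kappa,L]$, and equal $1$ in between. If $L<\pi/\kappa$, let $f=0$. In both cases $f=1$ outside a set of length at most $\pi/\kappa$, and
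\be\label{f}
\int f'^2\,\d\lambda\le\frac{\pi\kappa}2\,,\qquad \int\big[f'^2+\kappa^2(1-f^2)\big]\d\lambda\le\pi\kappa\,.
\ee

\section{Sharp Bound at Leading Order}\label{sec:leading}

\subsection{Causality Constraint}

At leading order $Q$ reduces to $Q_1=\int\Pi_2\,\d\lambda$. Since $\Pi_2$ is linear in $A$, each polarization defines a real symmetric matrix $W$, with dimensions of area, through
\be
\psi^\dagger\,\Pi_2\,\psi=-\tfrac12\tr(WA)\,.
\ee
Let $W_{\min}$ be its smallest eigenvalue and set
\be\label{rho}
\rho^2=\tr(W+t)\,,\qquad t=\max(0,-W_{\min})\,,
\ee
where $t$ multiplies the identity. If $\tr A=0$ along the ray we take $t=-W_{\min}$ instead, which can only reduce $\rho$.

\paragraph{Leading order bound.--} {\it Suppose that either $W\ge0$ or the NEC holds along the ray. Then}
\be\label{sharp}
Q_1+\rho^2\,\Sl\ \ge\ -\frac\pi2\,\rho^2\kappa_0\,,\qquad\text{\it and hence}\qquad Q_1-\omega\tc\ \ge\ -\frac\pi2\,\rho^2\kappa_0\,.
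\ee

To see this, take a constant unit vector $e$ and insert $\xi=fe$ in \eqref{index}, with $f$ built from $\kappa_0$. Using \eqref{f},
\be\label{ee}
\int e\cdot Ae\,\d\lambda\le\int f^2\,e\cdot Ae\,\d\lambda+\kappa_0^2\int(1-f^2)\,\d\lambda\le2\Sl+\pi\kappa_0\,.
\ee
In every case $t\tr A\ge0$, so $\tr(WA)\le\tr[(W+t)A]$. The matrix $W+t$ has non-negative eigenvalues with sum $\rho^2$. Applying \eqref{ee} to each of its eigenvectors gives $-2Q_1\le\rho^2(2\Sl+\pi\kappa_0)$, which is the first inequality. The second follows from \eqref{cone} with $b=\rho$.

The argument makes quantitative the familiar picture of a dressed photon with a finite size \cite{DH}. Whatever time the particle gains from the tidal field, an ordinary null curve displaced sideways by $\rho$ gains too. The particle only saves the cost of moving out and back, and this cost is paid once.

\subsection{Saturation}

The constant in \eqref{sharp} is optimal for every $W$. If $t=0$, take the Einstein static universe and a ray from a point to its antipode. Here $A=\kappa_0^2$ times the identity and $L=\pi/\kappa_0$. The ray is prompt and $Q_1=-\frac\pi2\rho^2\kappa_0$.

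If $t=-W_{\min}$, take half an orbit on the photon sphere of a $D$-dimensional Schwarzschild black hole. This ray is prompt, because the photon sphere is the smallest sphere of the optical metric. Let $\kappa_0=\d\varphi/\d\lambda$, with $\varphi$ the orbital angle, so that $L=\pi/\kappa_0$. Tilting the orbit gives $d-1$ Jacobi fields proportional to $\sin\varphi$, so $A=\kappa_0^2$ in those directions. The vacuum equations then fix the radial eigenvalue to be $-(d-1)\kappa_0^2$. Rotate the polarization so that the radial direction lies in the kernel of $W+t$. Then $\tr(WA)=\rho^2\kappa_0^2$, and \eqref{sharp} is again an equality.

The hypothesis is also necessary. Suppose $W$ has an eigenvector $e$ with $W_{\min}<0$, and consider the plane wave with constant $A=-\kappa^2ee^T$, which violates the NEC. Its axis is prompt for every $L$, as is clear from \eqref{action} below, while $Q_1=\frac12W_{\min}\kappa^2L\to-\infty$. At leading order, therefore, {\bf an EFT is protected on all backgrounds if and only if $W\ge0$ for all polarizations}.

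\subsection{QED and the EFT of Gravity}

\paragraph{QED.--} In four dimensions the electron loop gives \cite{DH,HSS,HS11}
\be\label{QED}
\Pi_2=-\frac{\alpha}{360\pi m_e^2}\big(13\tr A-4A\big)\,,\qquad
W=\frac{\alpha}{180\pi m_e^2}\big(13-4\,{\rm Re}\,\psi\psi^\dagger\big)\,.
\ee
This $W$ is positive, with trace $11\alpha/90\pi m_e^2$. Its two eigenvalues differ by at most $\alpha/45\pi m_e^2$. Hence
\be
Q_1-\omega\tc\ge-\frac{11\alpha}{180}\frac{\kappa_0}{m_e^2}\quad\text{on every spacetime,}\qquad
Q_1-\omega\tc\ge-\frac{\alpha}{90}\frac{\kappa_0}{m_e^2}\quad\text{in vacuum,}
\ee
and both constants are optimal. In scalar QED the coefficients $(13,-4)$ become $(1,2)$ \cite{HS11}, and $W$ is again positive.

\paragraph{Cosmology.--} The operator $C_{W^2}W_{\mu\nu\alpha\beta}^2$, built from the Weyl tensor, gives gravitational waves on flat FLRW the speed $c_s^2=1-16C_{W^2}\dot H/\mpl^2$ \cite{speed}. Here $A=-\dot H|\vec k|^2/a^2$ times the identity, so we may take $W=8C_{W^2}/\mpl^2$. All rays are prompt, by conformal flatness. For the sign $C_{W^2}>0$ considered in \cite{dRT},
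\be
Q_1\ge-\frac{8\pi C_{W^2}}{\mpl^2}\,\max\Big(\frac{|\vec k|}{a}\sqrt{|\dot H|}\Big)\,.
\ee
This holds for any $a(t)$, including contracting and bouncing histories.

\paragraph{Gauss--Bonnet.--} For $D\ge5$ and a Lagrangian proportional to $\frac12R+c_{\rm GB}R_{\rm GB}^2/M^2$, Eq.~(2.18) of \cite{Chen2} gives, in vacuum, $W=(16c_{\rm GB}/M^2)\,{\rm Re}(\psi\psi^\dagger)$. The polarization $\psi$ is now a traceless symmetric matrix, so ${\rm Re}(\psi\psi^\dagger)$ has unit trace and eigenvalues in $[0,(d-1)/d]$. Thus $\rho^2\le16(D-4)|c_{\rm GB}|/M^2$ for either sign of the coupling. On every vacuum spacetime,
\be
Q_1-\omega\tc\ge-8\pi(D-4)\,|c_{\rm GB}|\,\kappa_0/M^2\,.
\ee

\section{Secular Effects at All Orders}\label{sec:secular}

A bound on $Q_1$ is not yet a bound on $Q$. On a long ray $\int A\,\d\lambda$ may be small through cancellations. A slow rotation of the polarization could undo these, and a term such as $\tr A^2$ does not cancel at all. We now show that neither effect can grow unless the lag grows with it.

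\paragraph{Bound at all orders.--} {\it Assume the NEC and \eqref{valid}, with $\epsilon\le1$. There is a constant $C$, depending only on $D$, $N$ and the matrices $G$, such that}
\be\label{all}
\|Q\|\le C\,\frac{\kappa+\Sl}{M^2}\,,\qquad \|U(L)-1\|\le C\,\frac{\kappa+\Sl}{M^2}\,.
\ee
{\it If $\Sl=0$, then in addition $\|Q-Q_1\|\le C\epsilon^2$.}

\medskip
Taking $b^2=C/M^2$ in \eqref{cone}, the first inequality gives \eqref{main}. In the derivation $C$ may change from line to line, but never depends on the ray.

\subsection{A Weighted Focusing Inequality}

The only geometric input is the following. For every real $C^1$ function $\chi$ with $|\chi|\le1$,
\be\label{F}
\Big|\int\chi\,y_a\,\d\lambda\Big|\ \le\ c_0\Big(\kappa+\Sl+\int\chi'^2\,\d\lambda\Big)\,,\qquad c_0=11\,d\,.
\ee
To prove it, let $X=(2+\chi E_a)^{1/2}$. Since $\tr E_a^2=1$, we have $1\le X^2\le3$ and $\tr X'^2\le\chi'^2/4$. The NEC gives $\chi y_a\le\tr(XAX)$. Apply \eqref{index} to the $d$ columns of $fX$, each of which has squared norm at most $3$:
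\be
\int f^2\chi y_a\,\d\lambda\le6d\,\Sl+\int\tr(f'X+fX')^2\,\d\lambda
\le6d\,\Sl+\int\Big(6d\,f'^2+\frac12\chi'^2\Big)\d\lambda\,.
\ee
The remainder obeys $\int(1-f^2)\chi y_a\,\d\lambda\le\kappa^2\int(1-f^2)\,\d\lambda$. By \eqref{f}, the terms involving $f$ add up to at most $(3d+\frac12)\pi\kappa\le11d\,\kappa$. Repeating the argument with $-\chi$ proves \eqref{F}.

\subsection{Absence of Secular Growth}\label{sec:absence}

\paragraph{Integrated curvature.--} We first use the curvature as its own weight. Let $I=\int|y|^2\d\lambda$, choose $\chi=y_a/(2c_0\kappa^2)$ in \eqref{F}, and sum over $a$. Condition \eqref{valid} with $q=1$ gives
\be
\frac{I}{2c_0\kappa^2}\le rc_0(\kappa+\Sl)+\frac{\kappa^3+I}{4c_0\kappa^2}\,.
\ee
Hence $I\le\kappa^3+4rc_0^2\kappa^2(\kappa+\Sl)$. Using \eqref{valid} again,
\be\label{L2}
\int|y^{(q)}|^2\,\d\lambda\le C\kappa^{2q+2}(\kappa+\Sl)\,,\qquad 0\le q\le N\,.
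\ee
A prompt ray can therefore meet only a bounded total amount of tidal curvature, whatever its length.

\paragraph{Rotation of the polarization.--} In each monomial of \eqref{Pi}, bound all factors but the first pointwise. The result is at most $CM^{2-2w}\kappa^{w-2-q_1}|y^{(q_1)}|$. By \eqref{L2} its square integrates to at most $C\epsilon^{2w-2}(\kappa+\Sl)$, and so $\int\|\Pi\|^2\d\lambda\le C\epsilon^2(\kappa+\Sl)$. For a given monomial and state define
\be
\chi(\lambda)=\psi^\dagger U^\dagger GU\psi/\|G\|\,.
\ee
Then $|\chi|\le1$, and \eqref{transport} gives $|\chi'|\le2\|\Pi\|$. Therefore
\be\label{chi}
\int\chi'^2\,\d\lambda\le C\epsilon^2(\kappa+\Sl)\,.
\ee

\paragraph{Time delay.--} The monomial contributes $(w-1)\|G\|M^{2-2w}\,T$ to $\psi^\dagger Q\psi$, where
\be
T=\int\chi\;y_{a_1}^{(q_1)}\cdots y_{a_j}^{(q_j)}\,\d\lambda\,.
\ee
We claim that $|T|\le C\kappa^{w-2}(\kappa+\Sl)$. There are three cases.
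\begin{itemize}
\item If $j=1$ and $q_1=0$, then $w=2$, and the claim follows from \eqref{F} and \eqref{chi}.
\item If $j=1$ and $q_1=w-2\ge1$, integrate by parts once. The boundary term is at most $2\kappa^{w-1}$. The remaining integral of $\chi'y_{a_1}^{(q_1-1)}$ is at most $C\epsilon\,\kappa^{w-2}(\kappa+\Sl)$, by Cauchy--Schwarz, \eqref{L2} and \eqref{chi}.
\item If $j\ge2$, apply Cauchy--Schwarz and \eqref{L2} to the first two factors, and bound the others pointwise. This gives $C\kappa^{q_1+q_2+2}(\kappa+\Sl)\,\kappa^{w-4-q_1-q_2}$, as claimed.
\end{itemize}
Thus $\Pi_w$ contributes at most $C\epsilon^{w-2}(\kappa+\Sl)/M^2$ to $\psi^\dagger Q\psi$. As $Q$ is Hermitian, summing over $w$ proves the first inequality in \eqref{all}.

\paragraph{Waveform.--} Under $\omega\to s\omega$ with $0<s\le1$, the conditions \eqref{valid} continue to hold with $\kappa\to s\kappa$, while $\Sl\to s\Sl$. The bound just proved then reads $\|\partial_sU(L)\|\le C(\kappa+\Sl)/M^2$. Since $U\to1$ as $s\to0$, integrating over $s$ proves the second inequality in \eqref{all}.

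\paragraph{Prompt rays.--} Let $\Sl=0$. Every initial segment of the ray also has zero lag, so it obeys \eqref{F}, and it inherits \eqref{L2} and the pointwise bounds. The last three steps used nothing else, so $\|U(\lambda)-1\|\le C\epsilon$ for all $\lambda$. It follows that $|\chi-\chi(0)|\le C_1\epsilon$ for some constant $C_1\ge1$. Applying \eqref{F} to $(\chi-\chi(0))/(C_1\epsilon)$ and using \eqref{chi},
\be
\Big|\int\big(\chi-\chi(0)\big)\,y_a\,\d\lambda\Big|\le C\epsilon\kappa\,.
\ee
The $w=2$ term of \eqref{Q} therefore differs from $Q_1$ by at most $C\epsilon^2$. The terms with $w\ge3$ are themselves at most $C\epsilon^2$. This completes the derivation.

\medskip
On prompt rays of any length, the optimal constant thus survives the resummation:
\be
\omega\,\Delta T^{\rm EFT}\ge-\frac\pi2\rho^2\kappa_0-C\epsilon^2\,.
\ee
The second inequality in \eqref{all} also gives unresolvability an operational meaning. On a prompt ray, a normalized pulse with frequencies up to $\omega$ differs from the minimally coupled pulse by at most $C\epsilon$ in norm. The probability of detecting a single quantum in any given time window then changes by at most $2C\epsilon$.

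\section{Stacked Shockwaves}\label{sec:pp}

The eikonal limit discards transverse derivatives of the curvature. These carry the leading effect of the Riemann-cubed operator on a shockwave \cite{CEMZ}. The limit is also taken at fixed geometry, whereas one might try to increase the number of shocks at fixed $M$. For pp-waves both restrictions can be removed.

\subsection{Propagation at Finite Cutoff}

Consider
\be\label{ppmetric}
\d s^2=-2\,\d u\,\d v-2\mathcal V(u,x)\,\d u^2+\d x^2\,.
\ee
For a wave proportional to $e^{-ipv}$ we set $\lambda=u/p$ and $V=p^2\mathcal V$. As in \cite{Chen2}, arrival is measured in $v$, so $p$ plays the role of $\omega$. Every transverse path $x(\lambda)$ lifts to a null curve, along which $pv$ changes by exactly
\be\label{action}
S[x]=\int\Big(\frac12|x'|^2-V(\lambda,x)\Big)\d\lambda\,.
\ee
The lightcone arrives at $S_{\rm cone}$, the infimum of $S$ over paths with the given endpoints.

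Let the particle follow any smooth path $x(\lambda)$. It need not be a geodesic, so it may be deflected by the EFT operators. We assume that the closed tube of radius $b\ge1/M$ around the path is free of sources, so that $V$ is harmonic in $x$ there, and that $\|\partial_i\partial_jV\|\le\kappa^2$ in the tube.

Let $\langle\cdot\rangle$ denote the uniform average over unit vectors $z$. Let $Y_a$ be a basis of real spherical harmonics of degrees $2\le m_a\le N$, scaled so that $|Y_a|\le1$. We enlarge the list of curvature components to the multipoles
\be\label{multipoles}
y_a(\lambda)=b^{-2}\big\langle Y_a(z)\,V(\lambda,x(\lambda)+bz)\big\rangle\,.
\ee
Each homogeneous Taylor term of a harmonic function is harmonic, so $y_a$ picks out the term of degree $m_a$. The components of $M^{2-m}\partial^mV$ are therefore linear combinations of the $y_a$, with coefficients proportional to $(Mb)^{2-m}\le1$. A worldline coupling that is polynomial in the curvature, its transverse derivatives and their derivatives along the path again has the form \eqref{Pi}. Its matrices $G$ are bounded independently of $b$. We impose \eqref{valid} on the enlarged list.

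\paragraph{Bound for pp-waves.--} {\it There is a constant $C\ge1$, depending only on $D$, $N$ and the Wilson coefficients, such that for $b\ge\sqrt C/M$ and $\epsilon\le1$}
\be\label{ppbound}
S[x]+Q-S_{\rm cone}\ \ge\ -C\epsilon\,.
\ee
The left hand side is the phase by which the signal trails the lightcone. Outside the tube, the number, positions and profiles of the sources are unrestricted.

\subsection{Causality from the Mean Value Property}

We now define the lag by $b^2\Sl=S[x]-\inf S$, with the infimum taken over paths in the tube with the same endpoints. Then $S[x]-S_{\rm cone}\ge b^2\Sl$. It suffices to prove \eqref{F} for the multipoles. Section~\ref{sec:absence} then gives $\|Q\|\le C(\kappa+\Sl)/M^2$ without change, and \eqref{ppbound} follows.

The idea is to compare $x$ with a random family of null curves that surround it. Fix $Y=Y_a$ of degree $m$, and let $\nu=m(m+d-2)\ge4$ be its eigenvalue under minus the Laplacian of the sphere. Define a probability density and a velocity field on the sphere by
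\be
\mu(\lambda,z)=1+\tfrac12\chi(\lambda)\,Y(z)\ge\tfrac12\,,\qquad \zeta=\frac{\chi'}{2\nu\mu}\,\nabla Y\,.
\ee
They obey the continuity equation $\partial_\lambda\mu+\nabla\cdot(\mu\zeta)=0$. If $z(0)$ is drawn from $\mu(0,\cdot)$ and $z'=\zeta$, then $z(\lambda)$ has density $\mu(\lambda,\cdot)$, as in Moser's construction \cite{Moser}. Since $m\ge2$ and $\langle|\nabla Y|^2\rangle=\nu\langle Y^2\rangle\le\nu$, the expectation values satisfy
\be
\mathbb E\,z=0\,,\qquad \mathbb E\,|z'|^2=\frac{\chi'^2}{4\nu^2}\Big\langle\frac{|\nabla Y|^2}{\mu}\Big\rangle\le\frac{\chi'^2}{8}\,.
\ee
The paths $x+bfz$ lie in the tube and have the right endpoints. The mean value property and \eqref{multipoles} give, with no remainder,
\be
\mathbb E\,V(\lambda,x+bfz)=V(\lambda,x)+\tfrac12\,b^2f^m\chi\,y_a\,.
\ee
The cross terms in the kinetic energy vanish on average, because $\mathbb E\,z=0$ for all $\lambda$ and $z\cdot z'=0$. Hence
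\be
-b^2\Sl\le\mathbb E\,S[x+bfz]-S[x]\le\frac{b^2}2\int\Big(f'^2+\frac18\chi'^2-f^m\chi\,y_a\Big)\d\lambda\,.
\ee
The constant and linear Taylor terms of $V$ drop out of \eqref{multipoles}, so $|y_a|\le\kappa^2/2$. Replacing $f^m$ by $1$ therefore costs at most $\pi\kappa/2$. With \eqref{f} we obtain
\be
\int\chi\,y_a\,\d\lambda\le2\Sl+\pi\kappa+\frac18\int\chi'^2\,\d\lambda\,.
\ee
The same holds for $-\chi$, which proves \eqref{F} with $c_0=\pi$.

\section{Case of a Resolvable but Causal Time Advance}\label{sec:counter}

It remains to show that the lag is needed. The constant refractive index of symmetric plane waves \cite{HS07} already suggests a phase that grows with distance. In vacuum, however, those waves defocus in one direction, and this kind of instability is what protects the balanced shockwaves of \cite{Chen2}. We remove the instability by the alternating-gradient principle of accelerator physics \cite{CS}.

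Take $D=4$ and the vacuum wave \eqref{ppmetric} with $\mathcal V=\frac12h(u)(x_1^2-x_2^2)$. The photon Lagrangian is
\be\label{RFF}
\mathcal L=-\frac14F_{\mu\nu}F^{\mu\nu}+\frac c{M^2}R_{\mu\nu\alpha\beta}F^{\mu\nu}F^{\alpha\beta}\,,
\ee
with $M=m_e$ and $c=\alpha/360\pi$ for QED. As shown in Appendix~\ref{app:wave}, the transverse components $a_i=e^{-ipv}\psi_i$ of the gauge field obey exactly
\be\label{schrodinger}
i\partial_u\psi=\Big[-\frac{\nabla^2}{2p}+p\,\mathcal V-\frac{4c}{M^2}\,p\,h(u)\,\sigma_3\Big]\psi\,,\qquad\sigma_3={\rm diag}(1,-1)\,.
\ee
The last term commutes with the others and is linear in $p$. Its only effect on any wave packet is a rigid translation,
\be\label{shift}
a_{1,2}(u,v,x)=a^{\rm GR}_{1,2}(u,v\mp\Delta v,x)\,,\qquad \Delta v=\frac{4c}{M^2}\int_0^u h\,\d u\,.
\ee

Now choose $h=\Omega^2(h_0+h_1\cos\Omega u)$. Appendix~\ref{app:wave} shows that for every sufficiently large integer $K$ there are values
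\be\label{tuning}
h_0=\frac3{2K^2}+O(K^{-4})\,,\qquad h_1^2=\frac5{K^2}+O(K^{-4})\,,
\ee
for which the minimally coupled evolution over $K$ periods is a constant phase, the same for all $p>0$. After $J$ such cells, every positive frequency packet has recovered its initial shape in both $x$ and $v$. The polarization along $x_2$ has been advanced by
\be\label{unbounded}
p\,\Delta v=8\pi c\,h_0K\,J\,\frac{p\,\Omega}{M^2}\,.
\ee
For large $K$ the conditions \eqref{valid} hold with $\kappa=p\,\Omega$, for every $J$ and $N$. We may therefore fix $K$, fix $\epsilon=p\,\Omega/M^2$ as small as we wish, and then take $J$ large. {\bf The advance exceeds both the wavelength and the duration of the pulse by an arbitrarily large factor.}

Higher order terms do not remove the effect. In a parity invariant theory such as QED, the reflection $x_2\to-x_2$ makes $\Pi$ diagonal, and $\Pi_w$ contributes $O(\epsilon^{w-1})$ per period. The advance becomes $KJ\epsilon\,(8\pi ch_0+O(\epsilon))$, where the last term is independent of $J$. Switching the wave on and off smoothly adds only $J$-independent effects. The tuning is a convenience, since all transverse orbits remain bounded in an open neighbourhood of \eqref{tuning}.

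QED thus violates \eqref{IR}, and diffusion does not always prevent time advances from being stacked. Causality is nevertheless intact. By \eqref{action}, the null curve $x_1=2\rho f$ with $\rho^2=8c/M^2$ gains four times the advance \eqref{unbounded}, up to a $J$-independent constant. For large $J$ the photon arrives well inside the lightcone, in line with Penrose's observation that plane waves refocus entire lightcones \cite{Penrose}.

\section{Discussion}\label{sec:discussion}

We have shown that the self-protection proposed in \cite{dRT} is a general property of curvature couplings, once the advance is measured from the lightcone. The same tidal field that advances a signal also focuses the ray it travels on. By \eqref{all}, a resolvable advance requires a lag $\Sl\gtrsim M^2$, and an ordinary null curve at a distance of order $1/M$ then arrives first.

This matters when time delays are used to constrain EFTs. Criterion \eqref{IR} holds on rays without lag, for Wilson coefficients of order unity. On other rays a violation of \eqref{IR} does not by itself exclude a theory, since it would exclude QED. The criterion \eqref{main} retains its force, because \eqref{sharp} is saturated on prompt rays. A theory with $\rho\gg1/M$ does send signals resolvably outside the lightcone at $\kappa_0\ll M^2$.

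Our results have definite limits. On a general spacetime they are statements about the eikonal regime. At finite $M$ we have treated worldlines on vacuum pp-waves, and the full wave equation only on the plane waves of section~\ref{sec:counter}. We have not bounded the support of the exact retarded propagator, nor the delay at fixed angular momentum. The constant $C$ may grow with the order $N$, as expected of an asymptotic expansion, and beyond leading order we have assumed the NEC. Finally, direct couplings to background matter fields lie outside \eqref{Pi}. They need not be protected, as the wrong sign $(\partial\phi)^4$ theory shows \cite{Adams,dRT}.

\appendix

\section{Eikonal Limit}\label{app:eikonal}

\subsection{Power Counting}

We recall why \eqref{Pi} is the general form of the correction. A local term in the on-shell dispersion relation is built from $k$, the polarizations, and factors $\nabla^{q_i}{\rm Riemann}$ of total dimension $w=\sum_i(2+q_i)$. If it carries $n$ powers of the frequency, its coefficient is proportional to $M^{2-w-n}$. Since $\d\lambda\propto1/\omega$, its contribution to the phase scales as
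\be
M^{2-w-n}\,\omega^{n-1}\propto M^{n-w}\qquad\text{at fixed }\omega/M^2\,.
\ee
By local Lorentz invariance, $n$ is the total boost weight of the curvature components in a null frame adapted to $k$. The symmetries of the Riemann tensor limit the boost weight of $\nabla^q{\rm Riemann}$ to $q+2$. This value is attained only by $(k\cdot\nabla)^qA_{ij}$. Hence $n\le w$, and the terms that survive the limit are those in \eqref{Pi}.

\subsection{Arrival Time of Neighbouring Null Curves}

Let $u=\omega\lambda$ and $\hat A=A/\omega^2$, both independent of $\omega$. In null Fermi coordinates about the ray \cite{BFW},
\be
\d s^2=-2\,\d u\,\d v+\d x^2-\hat A_{ij}(u)\,x^ix^j\,\d u^2+\dots\,,
\ee
where the omitted terms are $O(b^3)$ under the scaling $x=b\xi$, $v=b^2\eta$. For a fixed smooth $\xi$ vanishing at the endpoints, the null condition is
\be
\frac{\d\eta}{\d u}=\frac12\Big(\Big|\frac{\d\xi}{\d u}\Big|^2-\xi\cdot\hat A\xi\Big)+O(b)\,.
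\ee
At proper time $\tau$ the receiver is at $v=\tau+O(\tau^2)$, and is displaced by $O(\tau)$ in $u$ and $x$. Adjusting the end of the curve by $O(b^2)$ to meet the receiver changes $v$ only at $O(b^3)$. The curve therefore arrives at
\be
\omega\tau=-\frac{b^2}2\int\big(\xi\cdot A\xi-|\xi'|^2\big)\d\lambda+O(\omega b^3)\,.
\ee
Taking $b$ small shows that a ray with $\Sl>0$ is not prompt. At fixed $Mb$ and $\omega/M^2$ the first term is fixed, while the error is $O(1/M)$. Taking the limit and then the supremum over $\xi$ gives \eqref{cone}.

\section{Photons in a Periodic Gravitational Wave}\label{app:wave}

\subsection{Field Equation}

The metric \eqref{ppmetric} has $\sqrt{-g}=1$, and its only independent curvature components are $R^{vivj}=R_{uiuj}=\partial_i\partial_j\mathcal V$. The field equation of \eqref{RFF} is
\be
\partial_\mu\Big(F^{\mu\nu}-\frac{4c}{M^2}R^{\mu\nu\alpha\beta}F_{\alpha\beta}\Big)=0\,.
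\ee
For $p\neq0$ we choose the gauge $a_v=0$. The $\nu=u$ equation is then $\partial_v\nabla^\mu a_\mu=0$, which determines $a_u$. The $\nu=i$ equations become
\be
\big(-2\partial_u\partial_v+2\mathcal V\partial_v^2+\nabla^2\big)a_i-\frac{8c}{M^2}\,\partial_i\partial_j\mathcal V\;\partial_v^2a_j=0\,.
\ee
The $\nu=v$ equation follows from the others, because the divergence of the field equation vanishes identically. Substituting $a_i=e^{-ipv}\psi_i$ gives \eqref{schrodinger}. It also gives $\Pi_2=4cA/M^2$, in agreement with \eqref{QED}.

\subsection{Exact Refocusing}

With $\theta=\Omega u$, the classical transverse motion obeys the pair of Mathieu equations
\be
\frac{\d^2x_{1,2}}{\d\theta^2}\pm(h_0+h_1\cos\theta)\,x_{1,2}=0\,.
\ee
Let $\mathcal D_\pm$ be the traces of their transfer matrices over one period. These are entire in $(h_0,h_1)$, and even in $h_1$ by the shift $\theta\to\theta+\pi$. They are thus analytic in $(h_0,h_1^2)$.

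At $h_1=0$ we have $\mathcal D_+=2\cos(2\pi\sqrt{h_0})$. Moreover $\mathcal D_+=2$ along the lowest characteristic curve $h_0=-h_1^2/2+O(h_1^4)$, on which $1+h_1\cos\theta+O(h_1^2)$ is a periodic solution. These two facts fix the linear terms:
\be
\mathcal D_\pm=2-4\pi^2\Big(\pm h_0+\frac12h_1^2\Big)+O\big((|h_0|+h_1^2)^2\big)\,.
\ee
The map $(h_0,h_1^2)\mapsto(\mathcal D_+,\mathcal D_-)$ has a nonzero Jacobian at the origin. For large $K$, the inverse function theorem therefore lets us impose
\be
\mathcal D_+=2\cos\frac{4\pi}K\,,\qquad\mathcal D_-=2\cos\frac{2\pi}K\,.
\ee
The solution is \eqref{tuning}, and it has $h_1^2>0$ as required. Each transfer matrix has unit determinant, so its eigenvalues are two distinct $K$-th roots of unity. Its $K$-th power is the identity.

For $c=0$ the Hamiltonian in \eqref{schrodinger} is quadratic, so the operators $x$ and $-i\nabla$ obey the classical equations. The evolution over $K$ periods commutes with all of them, and is therefore a phase. The rescaling $x\to x/\sqrt p$ removes $p$ from the equation, so this phase is independent of $p$.

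\end{document}
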